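\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Moduli K\"ahler Potentials of $G_2$ Manifolds\\ to Fifth Order in the Blow-up Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Many compact $G_2$ manifolds arise by resolving disjoint ADE singularities of an orbifold $T^7/\Gamma$. Their M-theory K\"ahler potential is known to second order in the blow-up moduli. We compute the fourth and fifth order terms in closed form and prove that the remainder is of sixth order, with matching bounds on its derivatives. The new terms couple different singularities through Weierstrass functions of the bulk moduli. For Joyce's manifold with $b^3=43$ we give the result for all moduli, and deduce that the volume is not an algebraic function of the periods.
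\end{abstract}

\section{Introduction}

M-theory on a compact manifold $M$ of holonomy $G_2$ leads to $N=1$ supergravity in four dimensions. The periods of the $G_2$ structure are the real parts of chiral superfields, and their classical K\"ahler potential is \cite{BW}
\begin{equation}\label{KV}
K=-3\ln\left(\frac{V}{2\pi^2}\right),
\end{equation}
where $V$ is the volume of $M$. On the K\"ahler cone of a Calabi--Yau three-fold the volume is a cubic polynomial. No comparable formula is known for $G_2$ manifolds, so $V$ has to be computed near limits in which the geometry is understood.

The orbifold limit of Joyce's manifolds \cite{Joyce1,Joyce} is the main example. Lukas and Morris \cite{LM} found $K$ for the resolution of $T^7/\Z_2^3$ to second order in the blow-up moduli, and argued that the error is of fourth order. Barrett and Lukas \cite{BL} extended the second order formula to singularities $T^3\times\C^2/\Z_N$. These formulae have been used for moduli stabilisation \cite{dCLM} and for the effective theory at the singular point \cite{ABLY}. For every ADE type, the local quantity behind them is the renormalised volume computed by Biquard and Hein \cite{BH}. Later work has sharpened the gluing estimates \cite{Platt} and shown that the orbifold limit lies at finite distance \cite{Lang1}. There are also general expressions for the fourth derivatives of $K$ \cite{GY,Lang2}. Langlais \cite{Lang2} used these to show that the moduli spaces of smooth quotients of $T^7$ and $T^3\times K3$ are locally symmetric, but in general they involve harmonic forms that are not known explicitly. To our knowledge, no term beyond second order has been computed for a Joyce manifold with full holonomy.

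At second order each blow-up contributes to the volume independently. Fourth order is where different blow-ups first interact. It is also the order needed for the curvature of the K\"ahler metric at the orbifold point, which enters soft scalar masses. In this paper we determine the fourth and fifth orders.

\medskip
Let us fix notation. A $G_2$ structure is a three-form $\varphi$ that is pointwise equivalent to
\begin{equation}\label{flat}
\dd x^{123}+\dd x^{145}+\dd x^{167}+\dd x^{246}-\dd x^{257}-\dd x^{347}-\dd x^{356}.
\end{equation}
It determines a metric, a cross product, a volume form $\vol(\varphi)$ and a four-form $\Theta(\varphi)=\star\varphi$. It is torsion-free if $\varphi$ and $\Theta(\varphi)$ are closed. The linearisation of $\Theta$ at $\varphi$ is $\Psi_\varphi=\star(\frac43\pi_1+\pi_7-\pi_{27})$, where the $\pi$'s project onto the irreducible types of three-forms, and \cite{Joyce,Hitchin}
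\begin{equation}\label{taylor}
\vol(\varphi+\xi)=\vol(\varphi)+\tfrac13\,\xi\wedge\Theta(\varphi)+\tfrac16\,\xi\wedge\Psi_\varphi\xi+O(|\xi|^3).
\end{equation}
In particular, a torsion-free structure is a critical point of the volume in its cohomology class.

Our strategy starts from the observation, used in \cite{LM}, that an error in $\varphi$ therefore affects $V$ only quadratically. Let $t$ be the linear size of the blow-ups, so that their periods are of order $t^2$. The usual glued structure has an $L^2$ error of order $t^4$. We do not cut off the long-range field of each blow-up, but continue it over the whole torus with a Green's function. A similar device was used in four dimensions by Brendle and Kapouleas \cite{BK}. This lowers the error to $t^6$ and so fixes $V$ up to $O(t^{12})$. The volume of the improved structure then reduces to boundary integrals, which we evaluate.

\medskip
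The paper is organised as follows. Section \ref{orb} describes the orbifolds and their blow-ups, and Section \ref{struct} constructs the $G_2$ structures. In Section \ref{volume} we compute the volume and arrive at the main result, equations \eqref{mainV} and \eqref{mainK}. Section \ref{joyce} works out Joyce's manifold with $b^3=43$. There, for example, the coefficient of the product of the squares of two suitably normalised blow-up moduli is $2\pi\rho\sum_{j\in\Z}\operatorname{sech}^2(\pi j\rho)$, where $\rho$ is a ratio of torus radii. The technical proofs are in three appendices, on the passage to a torsion-free structure, on ALE spaces and on pairs of associative planes.

\section{The Orbifolds and their Blow-ups}\label{orb}

Let $T=\R^7/\Lambda$ carry a constant $G_2$ structure $\varphi_0$, and let $\Gamma$ be a finite group of affine transformations of $T$ preserving $\varphi_0$. We assume that the points with non-trivial stabiliser form a disjoint union of three-tori $L$, and that all points of a given $L$ have the same stabiliser $G_L$. Sums over $L$ always run over all these tori in $T$, and $|T|$, $|L|$ denote volumes.

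The tangent space $A=A_L$ is an associative plane, and $G_L$ acts on $A^\perp\cong\C^2$ as a subgroup of $SU(2)$. Let $\Gamma_L$ be the group of elements that map $L$ to itself. If $G_L$ is cyclic we allow any $\Gamma_L$. Otherwise we assume $\Gamma_L=G_L$. The local geometry $T^3\times\C^2/\Z_N$ assumed in \cite{BL} is the cyclic case with $\Gamma_L=G_L$.

Let $e^a$, $a=1,2,3$, be an oriented orthonormal coframe of $A$, and put $\tilde e^a=\frac12\epsilon_{abc}e^{bc}$. Repeated indices are summed. Then $\varphi_0=e^{123}+e^a\wedge\omega^0_a$, where the $\omega^0_a$ are the self-dual K\"ahler forms of $A^\perp$. We write $\Theta_0=\Theta(\varphi_0)$ and $\Psi=\Psi_{\varphi_0}$. If $\varpi_a$ are two-forms on $A^\perp$ with self-dual parts $m_{ab}\omega^0_b$, then
\begin{equation}\label{lin}
\Psi(e^a\wedge\varpi_a)=\tilde e^a\wedge(\varpi_a-h_{ab}\omega^0_b)+\tfrac23(\tr m)\vol_4,\qquad
h=m+m^T-\tfrac23(\tr m)\mathbf 1 .
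\end{equation}
Indeed, the trace of $m$ rescales $A^\perp$, its skew part is of type $7$, and all remaining components are of type $27$.

\medskip
To blow up $L$ we choose an ALE hyperk\"ahler manifold $X=X_L$ asymptotic to $\C^2/G_L$ \cite{Kron}, with K\"ahler forms $\omega_a$. The product $L\times X$ has the torsion-free structure
\begin{equation}
\varphi_X=e^{123}+e^a\wedge\omega_a,\qquad \Theta_X=\Theta(\varphi_X)=\tfrac16\,\omega_a\wedge\omega_a+\tilde e^a\wedge\omega_a .
\end{equation}
The homology of $X$ is spanned by two-spheres $\Sigma_i$ whose intersection matrix is minus the Cartan matrix $C$. We define
\begin{equation}\label{Q}
(Q_L)_{ab}=|G_L|\,(C^{-1})^{ij}\int_{\Sigma_i}\omega_a\int_{\Sigma_j}\omega_b,\qquad
Y_L=\frac{|L|}{2|T|}\,Q_L .
\end{equation}
A hat, as in $\hat Y_L$, denotes the traceless part of a $3\times3$ matrix. We also regard such matrices as endomorphisms of $\R^7$ that vanish on $A^\perp$.

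For $G_L=\Z_N$ the space $X$ is a Gibbons--Hawking space \cite{GH}. It has $N$ centres $\zeta_i\in A$ with $\sum_i\zeta_i=0$, the periods over $\Sigma_i$ are the components of $\zeta_i-\zeta_{i+1}$, and $Q=N\sum_i\zeta_i\otimes\zeta_i$. For $N\geq3$ the circle in $SU(2)$ containing $\Z_N$ acts on $X$. We normalise its $A$-valued moment map $\mu$ so that it takes the values $\zeta_i$ at the fixed points. On the asymptotic cone, $\mu$ becomes a quadratic map $A^\perp\to A$ with $|\mu(y)|=\pi|y|^2/N$.

The $X_L$ must be chosen $\Gamma$-equivariantly. Gluing them in and taking the quotient gives a smooth manifold $M$, with \cite{Joyce}
\begin{equation}
H^3(M)=H^3(T)^\Gamma\oplus\Big(\bigoplus_L H^1(L)\otimes H^2(X_L)\Big)^\Gamma .
\end{equation}
The first summand holds the bulk moduli, which are the periods over three-cycles away from the singularities. The second holds the blow-up moduli $u=(e^a\otimes[\omega_a])_L$, which are the periods over products of a circle in $L$ with a sphere $\Sigma_i$.

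We put $u=t^2z$ and let $p=(\varphi_0,z)$ range over a smoothly embedded closed ball $\PP\subset H^3(M)$ on which all the $X_L$ are smooth. We trivialise the family of the $X_L$ over $\PP$, equivariantly and compatibly with their coordinates at infinity, and then rescale by $t$. All estimates below are uniform on $\PP$ and remain valid after any number of derivatives with respect to $p$.

\medskip
We need three facts about $X$, which are proved in Appendix \ref{ale}. Let $r$ be the radius on $A^\perp$ and $\G_0=1/(4\pi^2r^2)$. First, there are $\Gamma_L$-equivariant coordinates on a region $r\geq Rt$, with $R$ fixed, in which
\begin{equation}\label{asym}
\omega_a=\omega^0_a+\dd\tau_a,\qquad \tau_a=\tau^{(4)}_a+\tau^{(6)}_a+O(t^8r^{-7}),\qquad
\tau^{(4)}_a=\tfrac12Q_{ab}\,\dd^*(\G_0\,\omega^0_b).
\end{equation}
Here $\dd\tau^{(4)}_a$ is anti-self-dual, $\tau^{(6)}_a$ is homogeneous of size $t^6r^{-5}$, and each derivative gives a factor $r^{-1}$. Second, let $S^3$ be a sphere in this region, bounding the ball $B^4\subset A^\perp$ and the compact domain $X_0\subset X$. Then
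\begin{equation}\label{stokes}
|G_L|\int_{X_0}\omega_a\wedge\omega_b=2\delta_{ab}|B^4|-Q_{ab}
+\int_{S^3}\left(\tau_a\wedge\omega^0_b+\tau_b\wedge\omega^0_a+\tau_a\wedge\dd\tau_b\right).
\end{equation}
Third, let $h_{ab}$ be a $G_L$-invariant, symmetric, traceless matrix of functions near $B^4$ with $\dd(h_{ab}\omega^0_b)=0$. Then
\begin{align}
\int_{S^3}h_{ab}\,\tau^{(4)}_a\wedge\omega^0_b&=\tfrac12Q_{ab}h_{ab}(0),\label{pair4}\\
\int_{S^3}h_{ab}\,\tau^{(6)}_a\wedge\omega^0_b&=\frac{N^3}{48\pi^2}\sum_i\zeta_i^a\zeta_i^b\zeta_i^c\,\big(\mu_c(\partial)h_{ab}\big)(0).\label{pair6}
\end{align}
Equation \eqref{pair6} applies when $G_L=\Z_N$ with $N\geq3$, and for all other groups this integral vanishes. The symbol $\mu_c(\partial)$ denotes the second order operator obtained by inserting the gradient into the quadratic form $\mu_c$.

\section{Improved $G_2$ Structures}\label{struct}

We begin in the bulk. Let $\G_L$ be a Green's function of $L$ in $T$, that is, $-\nabla^2\G_L=\delta_L-|L|/|T|$. It is constant in the directions of $A_L$, and $\G_L-\G_0$ is smooth near $L$. For a symmetric matrix $B$ write $\sigma_L(B)=B_{ab}\,e^a\wedge\omega^0_b$, and set
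\begin{equation}\label{chi}
\eta=\tfrac12\sum_L\dd^*\big(\G_L\,\sigma_L(Q_L)\big),\qquad \chi=\dd\eta .
\end{equation}
These forms are $\Gamma$-invariant. The contribution of $L$ to $\chi$ is $e^a\wedge\varpi_a$ with $\varpi_a=\frac12Q_{ab}\,\dd\dd^*(\G_L\omega^0_b)$. The self-dual part of $\dd\dd^*(\G_L\omega^0_b)$ is $-\frac12(\nabla^2\G_L)\omega^0_b$, which is constant away from $L$. By \eqref{lin}, therefore, $\Psi\chi$ is closed away from the singular tori.

Fix $\delta$ so that the tubes $r\leq3\delta$ are embedded and disjoint. In the tube around $L$ define the two-forms $\tau=-e^a\wedge\tau_a$, $\tau^{(4)}=-e^a\wedge\tau^{(4)}_a$ and $\tau'=\tau-\tau^{(4)}$. Then
\begin{equation}\label{split}
\varphi_X=\varphi_0+\dd\tau,\qquad \eta=\tau^{(4)}+\kappa,\qquad \chi=\dd\tau^{(4)}+\nu,\qquad \nu=\dd\kappa .
\end{equation}
The form $\kappa$ is smooth across $L$ and of order $t^4$, and $\Psi\nu$ is closed. One can think of $\nu$ as the external field felt by the blow-up at $L$.

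We have to carry $\nu$ and $\Psi\nu$ into $L\times X$. Radial integration writes a closed form $\varrho$ on the tube as $\varrho_L+\dd\varrho_1$, where $\varrho_L$ is the pull-back of $\varrho|_L$ and $|\varrho_1|\leq r\sup|\varrho|$. Let $\epsilon_t$ be a cut-off function of $r/t$ that vanishes for $r\leq Rt$ and equals one for $r\geq2Rt$. Then
\begin{equation}
\varrho^\sharp=\varrho_L+\dd(\epsilon_t\varrho_1)
\end{equation}
is closed and smooth on the resolved tube, and equals $\varrho$ for $r\geq2Rt$. Both $\nu^\sharp$ and $(\Psi\nu)^\sharp$ are $O(t^4)$. Moreover, $\nu^\sharp$ has a primitive that equals $\kappa$ for $r\geq2Rt$. To see this, write $\kappa=\kappa_L+\nu_1+\dd\kappa_1$ by the homotopy formula and multiply $\nu_1$ and $\kappa_1$ by $\epsilon_t$.

Let $\epsilon(r)$ equal one for $r\leq\delta$ and zero for $r\geq2\delta$. We define a closed three-form and a closed four-form on $M$ by
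\begin{equation}\label{glued}
\varphi=\begin{cases}\varphi_X+\nu^\sharp,&r\leq\delta,\\ \varphi_0+\chi+\sum_L\dd(\epsilon\tau'),&r\geq\delta,\end{cases}
\qquad
\psi=\begin{cases}\Theta_X+(\Psi\nu)^\sharp,&r\leq\delta,\\ \Theta_0+\Psi\chi+\sum_L\dd(\epsilon\tau''),&r\geq\delta.\end{cases}
\end{equation}
Here $\tau''=\tilde e^a\wedge\tau'_a+\frac13\tau'_a\wedge\omega^0_a+\frac16\tau_a\wedge\dd\tau_a$ with $\tau'_a=\tau_a-\tau_a^{(4)}$. It satisfies $\dd\tau''=\Theta_X-\Theta_0-\Psi\dd\tau^{(4)}$. Together with \eqref{split}, this shows that the two expressions for each form join smoothly.

\medskip
We now estimate $\E=\Theta(\varphi)-\psi$. For $r\geq\delta$ the terms of order $t^4$ cancel, so $\E=O(t^6)$. For $2Rt\leq r\leq\delta$ we have
\[
\E=(\Psi_{\varphi_X}-\Psi)\nu+O(t^8)=O(t^8r^{-4}).
\]
In the remaining core, whose volume is $O(t^4)$, we have $\E=O(t^4)$. Each derivative costs at most a factor $t^{-1}$. Since $\int_t^\delta t^{16}r^{-8}r^3\dd r=O(t^{12})$, it follows that
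\begin{equation}\label{Eest}
\|\E\|_k:=\sum_{i\leq k}t^i\|\nabla^i\E\|_{L^2}=O(t^6)\qquad\text{for every }k.
\end{equation}
After rescaling by $t^{-2}$, the metrics have uniformly bounded geometry. Appendix \ref{pert} then provides, for small $t$, a torsion-free structure $\tilde\varphi$ in the class of $\varphi$. It depends smoothly on $p$, and its volume is
\begin{equation}\label{Vapprox}
V=\int_M\vol(\varphi)+O(t^{12}).
\end{equation}

\section{Periods, Volumes and the K\"ahler Potential}\label{volume}

The periods require no further calculation. Outside the cores $\varphi-\varphi_0$ is exact, and inside the tubes $\varphi-\varphi_X=\nu^\sharp$ is exact. Hence the periods of $\tilde\varphi$ are exactly $(\varphi_0,u)$.

We compute $|\Gamma|\int_M\vol(\varphi)$, which amounts to working on $T$ and giving each resolved tube the weight $|G_L|$. Let $S=L\times S^3$ be the boundary of the tube $r\leq\delta$.

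Inside this tube we apply \eqref{taylor} at $\varphi_X$. We claim that the quadratic term $\nu^\sharp\wedge\Psi_{\varphi_X}\nu^\sharp$ may be replaced by $\nu\wedge\Psi\nu$ on the flat tube, with an integrated error $O(t^{12})$. In the core this is clear. For $r\geq2Rt$ the difference is an expression linear in $\dd\tau^{(4)}$ and quadratic in $\nu$, plus $O(t^{14}r^{-6})$. Replacing $\nu$ by its value at $r=0$ adds an error $O(t^{12}r^{-3})$. Both errors integrate to $O(t^{12})$. What is left integrates to zero, because the components of $\dd\tau^{(4)}$ are harmonic of degree $-4$ and so have zero mean on spheres. By Stokes' theorem the tube thus contributes
\begin{equation}\label{inner}
|G_L|\,|L|\,|X_0|+\int_S\left(\tfrac13\kappa\wedge\Theta_X+\tfrac16\kappa\wedge\Psi\nu\right)+O(t^{12}).
\end{equation}
Outside the tubes we apply \eqref{taylor} at $\varphi_0$. Since $\Theta_0$ and $\Psi\chi$ are closed, this region contributes
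\begin{equation}\label{outer}
|T|-\sum_L\left[|L|\,|B^4|+\int_S\left(\tfrac13(\kappa+\tau)\wedge\Theta_0+\tfrac16(\kappa+\tau^{(4)})\wedge\Psi\chi+\tfrac13\tau'\wedge\Psi\chi\right)\right]+O(t^{12}).
\end{equation}

We add these expressions, using $\Theta_X-\Theta_0=\Psi\dd\tau+O(t^8)$ on $S$. The terms quadratic in $\kappa$ cancel. By the trace of \eqref{stokes}, the terms without $\kappa$ give $-\frac16|L|\tr Q_L+O(t^{12})$ for each $L$. The terms linear in $\kappa$ are
\begin{equation}
\tfrac16\,\mathcal I(\tau^{(4)})+\tfrac13\,\mathcal I(\tau'),\qquad
\mathcal I(\tau)=\int_S\left(\kappa\wedge\Psi\dd\tau-\tau\wedge\Psi\nu\right).
\end{equation}

Since $\tau$ is constant along $L$, we may replace $\kappa$ and $\nu$ by their averages $\bar\kappa$ and $\bar\nu$ along $L$. The map $\Psi$ commutes with the element of $G_2$ that is $1$ on $A$ and $-1$ on $A^\perp$. Hence only the part $-e^a\wedge\kappa_a$ of $\bar\kappa$ with one normal index contributes. Let $h=h^L$ be the matrix that \eqref{lin} associates with $\varpi_a=\dd\kappa_a$. It is $G_L$-invariant, and $\dd(h_{ab}\omega^0_b)=0$ because $\Psi\bar\nu$ is closed. The corresponding matrix for $\dd\tau^{(4)}_a$ vanishes, and that for $\dd\tau'_a$ is $O(t^8)$ by the hyperk\"ahler condition. So, up to $O(t^{12})$,
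\[
\mathcal I(\tau)=|L|\int_{S^3}\left(\kappa_a\wedge\dd\tau_a-\tau_a\wedge(\dd\kappa_a-h_{ab}\omega^0_b)\right)=|L|\int_{S^3}h_{ab}\,\tau_a\wedge\omega^0_b ,
\]
and likewise for $\tau^{(4)}$ and $\tau'$ separately. With \eqref{Vapprox}, \eqref{pair4} and \eqref{pair6} we obtain
\begin{equation}\label{Vh}
|\Gamma|V=|T|+\sum_L|L|\left[-\frac{\tr Q}{6}+\frac{Q_{ab}h_{ab}(0)}{12}
+\frac{N^3}{144\pi^2}\sum_i\zeta_i^a\zeta_i^b\zeta_i^c\,\big(\mu_c(\partial)h_{ab}\big)(0)\right]+O(t^{12}).
\end{equation}
The last term is present only for $G_L=\Z_N$ with $N\geq3$.

\medskip
It remains to find $h^L$. By \eqref{chi} it is a sum over all tori $L'$, including $L$ itself. We use primes for the data of $L'$. Let $W=(A+A')^\perp$, and let $F$ be the quotient of $T$ by the subtorus tangent to $A+A'$. This is a flat torus with tangent space $W$, and $L$ and $L'$ map to points of $F$. These points are distinct if $L\neq L'$, since the tori are disjoint. The average of $\G_{L'}$ along $L$ is $(|L'|/|T|)\,\G_F$, where $\nabla^2\G_F=1-|F|\delta_{L'}$. For $L'=L$ we take instead the regular part of $\G_F$, which satisfies $\nabla^2\G_F=1$.

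For a traceless symmetric $B$ we have $B_{ab}h_{ab}=\langle\bar\nu,\sigma_L(B)\rangle$. Using $\dd\dd^*(\G\sigma)=-\partial_m\partial_n\G\,\dd x^m\wedge\iota_n\sigma$ for constant $\sigma$, we find
\begin{equation}\label{hB}
B_{ab}h_{ab}=-\sum_{L'}\mathcal B(\partial)\,\G_F,\qquad
\mathcal B(n)=\big\langle\iota_n\sigma_L(B),\iota_n\sigma_{L'}(Y_{L'})\big\rangle\quad(n\in W).
\end{equation}
Let $D^{(4)}_{LL'}$ be the value of $\mathcal B(\partial)\G_F$ at $L$ for $B=\hat Y_L$. The quadratic form $\mathcal B$ is computed in Appendix \ref{alg}. Two associative planes that share a two-plane coincide, so there are three cases.

\smallskip
(i) \emph{$A=A'$.} Here $\mathcal B(n)=\tr(B\hat Y')|n|^2$. The contribution to $h$ is constant, and
\begin{equation}\label{D1}
D^{(4)}_{LL'}=\tr(\hat Y\hat Y').
\end{equation}

(ii) \emph{$A\cap A'=0$.} Here $F$ is a circle, and the contribution to $h$ is again constant. With $n$ a unit vector in $W$ and $J_n$ the cross product with $n$,
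\begin{equation}\label{D2}
D^{(4)}_{LL'}=\tr(\hat Y\hat Y')+\tr(\hat YJ_n\hat Y'J_n^T).
\end{equation}

(iii) \emph{$A\cap A'$ is a line.} Let $\ell$ be a unit vector on this line. Then $\ell^\perp$ has the complex structure $I=\ell\times{}$ and the holomorphic volume form $\Omega=\varphi_0-i\varphi_0(I\,\cdot\,,\cdot\,,\cdot\,)$. Choose unit vectors $k\in A$, $k'\in A'$ and $n\in W$ orthogonal to $\ell$, and define
\begin{equation}
s=\Omega(n,k,k'),\qquad v^\C=\langle v,k\rangle-i\langle v,Ik\rangle\quad(v\in A),\qquad q(B)=B(k-iIk,k-iIk).
\end{equation}
We define $q'$ on $A'$ in the same way, using $k'$. The vector $n$ gives a complex coordinate $w$ on $W$, which makes $F$ an elliptic curve. Let $w_{LL'}$ be the separation of $L$ from $L'$ in $F$. The standard expression for $\G_F$ in terms of $\ln|\vartheta_1|$ gives
\begin{equation}
\partial_w^2\G_F=\frac{|F|}{4\pi}\,\hat\wp(w),
\end{equation}
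where $\hat\wp$ differs from the Weierstrass function $\wp$ of $F$ by a constant. For the lattice $\Z+\tau_F\Z$,
\begin{equation}\label{wp}
\hat\wp(w)=\wp(w)+\frac{\pi^2}{3}E_2(\tau_F)-\frac{\pi}{\im\tau_F}
=\sum_{j\in\Z}\frac{\pi^2}{\sin^2\pi(w+j\tau_F)}-\frac{\pi}{\im\tau_F},
\end{equation}
and $\hat\wp$ is homogeneous of degree $-2$ under rescaling of $w$ and the lattice. From \eqref{Bw} we get
\begin{equation}\label{D3}
D^{(4)}_{LL'}=\tr(\hat Y\hat Y')+\tfrac12|s|^2\,\hat Y(\ell,\ell)\,\hat Y'(\ell,\ell)
+\frac{|F|}{2\pi}\re\left[\bar s^2\,q(Y)\,q'(Y')\,\hat\wp(w_{LL'})\right].
\end{equation}

Only case (iii) contributes to the last term of \eqref{Vh}. The non-constant part of $h_{ab}\zeta^a\zeta^b$ is
\[
-\frac{|F|}{2\pi}\re\left[\bar s^2(\zeta^\C)^2q'(Y')\,\hat\wp(w_{LL'}+w)\right].
\]
The component of $\mu$ along $\ell$ is a Hermitian form, so on functions of $w$ it acts as a multiple of the Laplacian and gives zero. The component $\mu^\C$ is the moment map for the holomorphic form $\Omega(k,\cdot\,,\cdot\,)$, so $\mu^\C(wn)=w^2\mu^\C(n)$. Hence $\zeta^c\mu_c(\partial)$ acts as $2\zeta^\C\overline{\mu^\C(n)}\,\partial_w^2$ plus its complex conjugate. The last term of \eqref{Vh} is therefore $-|T|\sum_{L,L'}D^{(5)}_{LL'}$, where
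\begin{equation}\label{D5}
D^{(5)}_{LL'}=\frac{N^3|L|\,|F|}{144\pi^3|T|}\re\left[\bar s^2\;\overline{\mu^\C(n)}\,\sum_i(\zeta_i^\C)^3\;q'(Y')\,\wp''(w_{LL'})\right]
\end{equation}
in case (iii) with $G_L=\Z_N$, $N\geq3$, and $D^{(5)}_{LL'}=0$ otherwise. Neither \eqref{D3} nor \eqref{D5} depends on the choice of $k$, $k'$ and $n$.

\medskip
We have proved the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $T/\Gamma$, $M$ and $\PP$ be as in Section \ref{orb}. For all sufficiently small $t$, the manifold $M$ carries torsion-free $G_2$ structures with periods $(\varphi_0,t^2z)$, depending smoothly on $p=(\varphi_0,z)\in\PP$, whose volume is
\begin{equation}\label{mainV}
V=\frac{|T|}{|\Gamma|}\left[1-\frac13\sum_L\tr Y_L-\frac16\sum_{L,L'}D^{(4)}_{LL'}-\sum_{L,L'}D^{(5)}_{LL'}+\mathcal R\right].
\end{equation}
The double sums run over ordered pairs, including $L=L'$. For every $j\geq0$ there is a constant $C_j$, independent of $t$, with $|\partial_p^j\mathcal R|\leq C_jt^{12}$ on $\PP$. Consequently,
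\begin{equation}\label{mainK}
K=-3\ln\frac{|T|}{2\pi^2|\Gamma|}+\sum_L\tr Y_L+\frac16\Big(\sum_L\tr Y_L\Big)^2+\frac12\sum_{L,L'}D^{(4)}_{LL'}+3\sum_{L,L'}D^{(5)}_{LL'}+O(t^{12}),
\end{equation}
with the same bounds on the derivatives of the remainder.}

\medskip
The quantities $Y$, $D^{(4)}$ and $D^{(5)}$ have degrees two, four and five in the blow-up moduli $u=t^2z$. The remainder is $O(|u|^6)$, and each derivative with respect to $u$ lowers this by one power. Periods are local coordinates on the moduli space \cite{Joyce}, so \eqref{mainK} describes $K$ on open sets of it. As usual, $K$ is the K\"ahler potential of the effective theory when $b^1(M)=0$ and all cycles are large in Planck units.

The second order term reproduces the formulae of \cite{LM,BL}, whose blow-up moduli are one half of the periods used here. There is also an independent check at fourth order. For $T^3\times K3$ all the $L$ are parallel, and the intersection form of $K3$ gives the exact volume $(|T|/|\Gamma|)\det(\mathbf 1-Y)^{1/3}$ with $Y=\sum_LY_L$. The expansion of the last factor is $1-\frac13\tr Y-\frac16\tr\hat Y^2+O(Y^3)$, in agreement with \eqref{D1}.

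A heuristic argument in \cite{BL} suggests that only even powers of the blow-up moduli occur, but $D^{(5)}$ need not vanish. Take $T=S^1\times E^3$ with $E=\C/(\Z+i\Z)$. Let $\Gamma$ be the tetrahedral group generated by the cyclic permutation of $(z_1,z_2,z_3)$ and by $(z_1+\frac12,\frac12-z_2,-z_3)$. Its involutions act freely, so there are four disjoint tori with $G_L=\Z_3$. The twelve ordered pairs of distinct tori form one orbit and so contribute equally. For the diagonal torus and its image under the second generator, $w$ is proportional to $z_2-z_3$ and $w_{LL'}$ is a half-period, where $\wp''\neq0$. Also $\mu^\C$ is proportional to $z_1^2+z_2^2+z_3^2$ on $A^\perp$, so $\mu^\C(n)\neq0$. Thus the fifth order term is non-zero for generic $\zeta_i$. This example has holonomy $SU(3)$.

\section{Joyce's Manifold with 43 Moduli}\label{joyce}

We now apply \eqref{mainK} to the manifold studied in \cite{LM}, which has holonomy $G_2$ \cite{Joyce1}. Take $T=\R^7/\Z^7$ with radii $R^j$, so that $\varphi_0$ is \eqref{flat} with $x^j$ replaced by $R^jx^j$. The group $\Gamma=\Z_2^3$ is generated by
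\begin{equation}
\begin{aligned}
\alpha(x)&=(x^1,x^2,x^3,-x^4,-x^5,-x^6,-x^7),\\
\beta(x)&=(x^1,-x^2,-x^3,x^4,x^5,\tfrac12-x^6,-x^7),\\
\gamma(x)&=(-x^1,x^2,-x^3,x^4,\tfrac12-x^5,x^6,\tfrac12-x^7).
\end{aligned}
\end{equation}
The other non-trivial elements act freely. Each generator $g$ fixes sixteen tori, in four orbits of four. We label the orbits by $n=(n_1,n_2)\in\{0,1\}^2$ and choose the representatives
\begin{equation}
\begin{aligned}
\alpha:&\quad(x^4,x^5,x^6,x^7)=(\tfrac{n_1}2,\tfrac{n_2}2,0,0),\\
\beta:&\quad(x^2,x^3,x^6,x^7)=(\tfrac{n_1}2,\tfrac{n_2}2,\tfrac14,0),\\
\gamma:&\quad(x^1,x^3,x^5,x^7)=(\tfrac{n_1}2,\tfrac{n_2}2,\tfrac14,\tfrac14).
\end{aligned}
\end{equation}

Let $a^A=\re T^A$, $A=1,\dots,7$, be the products of radii in the seven terms of $\varphi_0$, in the order of \eqref{flat}. For each direction $j$ fixed by $g$, let $\re U_{gnj}$ be the period over the exceptional sphere times the $x^j$ circle. Three terms of \eqref{flat} contain $\dd x^j$. One is the volume form of the torus itself, and we call the other two $A$ and $B$. Define
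\begin{equation}
v_{gnj}=\frac{U_{gnj}+\bar U_{gnj}}{\sqrt{(T^A+\bar T^A)(T^B+\bar T^B)}},\qquad
y_{gj}=\sum_nv_{gnj}^2,\qquad y_g=\sum_jy_{gj}.
\end{equation}
On the representative torus $Y_L=\frac12v_{gn}\otimes v_{gn}$. On its images, $v_{gn}$ is transformed by the linear part of the group element. The off-diagonal entries cancel in each orbit, so the tori of type $g$ have $\sum_LY_L=2\operatorname{diag}(y_{gj})$.

Tori of different types belong to case (iii), with $s^2=1$ for the following frames.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
pair&$\ell$&$k,\,Ik$&$k',\,Ik'$&$w$&$\rho^2$\\\hline
$\alpha\beta$&$e_1$&$e_2,\,e_3$&$e_4,\,e_5$&$R^6x^6+iR^7x^7$&$a^5a^6/(a^4a^7)$\\
$\alpha\gamma$&$e_2$&$e_3,\,e_1$&$e_4,\,e_6$&$R^7x^7+iR^5x^5$&$a^2a^7/(a^3a^6)$\\
$\beta\gamma$&$e_4$&$e_5,\,e_1$&$e_6,\,e_2$&$R^3x^3+iR^7x^7$&$a^3a^5/(a^1a^7)$
\end{tabular}
\end{center}
Here $\rho$ is the ratio of the imaginary to the real side of the rectangular torus $F$. By \eqref{wp}, the value of $|F|\hat\wp/\pi$ at the point with coordinates $(\xi_1,\xi_2)$ modulo $\Z^2$ is
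\begin{equation}
f(\xi_1,\xi_2;\rho)=\pi\rho\sum_{j\in\Z}\frac1{\sin^2\pi\big(\xi_1+i(\xi_2+j)\rho\big)}-1 .
\end{equation}
There is no fifth order term, and \eqref{mainK} becomes
\begin{equation}\label{KJ}
\begin{aligned}
K={}&-\sum_A\ln(T^A+\bar T^A)+19\ln2+6\ln\pi+2\sum_gy_g+2\sum_{g,j}y_{gj}^2\\
&+\sum_{g<g'}\Big[4\,y_{g\ell}\,y_{g'\ell}+2(y_g-y_{g\ell})(y_{g'}-y_{g'\ell})+\mathcal W_{gg'}\Big]+O(t^{12}),
\end{aligned}
\end{equation}
where $\ell$ is the common direction of the pair. The term $\mathcal W_{gg'}$ is the sum of $\frac12\re(qq'f)$ over all pairs of tori of types $g$ and $g'$.

To evaluate it, we fix the first torus to be a representative and multiply by four. For $\alpha\beta$, the orbit of the second torus lies at $(\pm\frac14,0)$, with $q'$ unchanged, and at $(\pm\frac14,\frac12)$, with $q'$ conjugated. For $\alpha\gamma$ it lies at $\pm(\frac14,\frac14)$ with $q'$ unchanged, and at $\pm(-\frac14,\frac14)$ with $q'$ conjugated. For $\beta\gamma$, each of the points $(\frac{n_2'}2,\pm\frac14)$ occurs once with $q'$ and once with its conjugate. With
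\[
Z_\alpha=\sum_n(v_{\alpha n2}-iv_{\alpha n3})^2,\quad Z_\beta=\sum_n(v_{\beta n4}-iv_{\beta n5})^2,\quad Z_\gamma=\sum_n(v_{\gamma n4}-iv_{\gamma n6})^2,
\]
the result is
\begin{equation}\label{WJ}
\begin{aligned}
\mathcal W_{\alpha\beta}&=f(\tfrac14,0;\rho_{\alpha\beta})\re(Z_\alpha Z_\beta)+f(\tfrac14,\tfrac12;\rho_{\alpha\beta})\re(Z_\alpha\bar Z_\beta),\\
\mathcal W_{\alpha\gamma}&=2\sum_n(v_{\alpha n3}^2-v_{\alpha n1}^2)\re\left[Z_\gamma\,f(\tfrac14,\tfrac14+\tfrac{n_2}2;\rho_{\alpha\gamma})\right],\\
\mathcal W_{\beta\gamma}&=2\sum_{n,n'}(v_{\beta n5}^2-v_{\beta n1}^2)(v_{\gamma n'6}^2-v_{\gamma n'2}^2)\,f(\tfrac{n_2-n_2'}2,\tfrac14;\rho_{\beta\gamma}).
\end{aligned}
\end{equation}

\medskip
We draw two consequences. Put $\rho=\rho_{\alpha\beta}=R^7/R^6$. Since $\re\sin^{-2}(\frac\pi4+ix)=2\operatorname{sech}^2(2x)$, the coefficient of $v_{\alpha n2}^2v_{\beta n'4}^2$ in \eqref{KJ} is
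\begin{equation}\label{c}
c(\rho)=2+f(\tfrac14,0;\rho)+f(\tfrac14,\tfrac12;\rho)=2\pi\rho\sum_{j\in\Z}\operatorname{sech}^2(\pi j\rho).
\end{equation}
The coefficient of $v_{\alpha n2}^2v_{\beta n'5}^2$ is $4-c(\rho)$.

First, \emph{the volume of this manifold is not an algebraic function of the periods.} More precisely, no non-zero real polynomial relation $P(a,u,V)=0$ holds on all the families given by the theorem for a fixed $\PP$. Suppose that one did. Write $V=V_0+t^4V_2+t^8\tilde V$, where $V_0$ and $V_2$ are algebraic in $(a,z)$ and $\tilde V$ tends to the quartic coefficient $V_4(a,z)$ as $t\to0$. Then $P$ becomes a non-zero polynomial in $t$ and $\tilde V$ whose coefficients are algebraic in $(a,z)$. Dividing by the lowest power of $t$ and letting $t\to0$ shows that $V_4$ is algebraic. So are its fourth derivatives in $z$, and hence so is the analytic function $c(\rho)$. But $c(\rho)-2\pi\rho$ is positive and decays exponentially as $\rho\to\infty$, which is impossible for an algebraic function.

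Second, the derivative bounds let us read off the curvature of the K\"ahler metric at the orbifold point. With subscripts denoting derivatives with respect to the real periods, the holomorphic bisectional curvature in the directions $I$, $J$ is
\[
-\frac{K_{IIJJ}-K^{MN}K_{IJM}K_{IJN}}{K_{II}K_{JJ}} .
\]
For two different blow-up moduli we have $K_{IJM}=O(t^2)$, and the remainder contributes $O(t^4)$ to $K_{IIJJ}$. As $t\to0$, the curvature therefore tends to
\begin{equation}
-\tfrac14c(\rho)\quad\text{for }(U_{\alpha n2},U_{\beta n'4}),\qquad\quad
\tfrac14c(\rho)-1\quad\text{for }(U_{\alpha n2},U_{\beta n'5}).
\end{equation}
In particular it takes both signs, and it has no upper or lower bound that is independent of the bulk moduli.

\section{Conclusion}

Equation \eqref{mainK} gives the K\"ahler potential of resolved $G_2$ orbifolds with disjoint ADE singularities through fifth order in the blow-up moduli, with a proven sixth order remainder. The second order term sees only the orientation and size of each singular torus. The higher terms also depend on the relative positions of the tori, and hence on the translations in $\Gamma$. When two tori share a direction, their coupling involves an elliptic function on the two-torus transverse to both. For Joyce's manifold this rules out any algebraic analogue of the cubic formula for Calabi--Yau K\"ahler moduli.

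Our estimates are uniform only when the bulk moduli stay in a compact set and all exceptional spheres have comparable size, and we have not addressed convergence of the expansion. We expect couplings among three different tori to enter at sixth order. Computing them would require correcting the ALE spaces themselves for the external field. It would also be interesting to treat intersecting singular tori, for which the separation $w_{LL'}$ reaches the pole of $\wp$ and the expansion must be reorganised.

\appendix

\section{Perturbation to a Torsion-Free Structure}\label{pert}

This appendix adapts Joyce's existence proof \cite[Chs.~10 and 11]{Joyce}, with the same gauge fixing, so as to control the dependence on parameters.

Let $\varphi$ and $\psi$ be the closed forms \eqref{glued}. We use only \eqref{Eest} and the fact that, after rescaling by $t^{-2}$, the geometry and its derivatives in $p$ are uniformly bounded. The claim is that for small $t$ there are exact three-forms $\xi$, smooth in $p$ and with $\|\partial^j_p\xi\|_5=O(t^6)$, such that $\tilde\varphi=\varphi+\xi$ is torsion-free and \eqref{Vapprox} holds.

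\emph{Proof:} Define a function $f$ and a one-form $\alpha$, both linear in $\xi$, by $f\,\Theta(\varphi)=\frac73\star\pi_1\xi$ and $\alpha\wedge\varphi=2\star\pi_7\xi$. Then
\begin{equation}\label{Thexp}
\Theta(\varphi+\xi)=(1+f)\psi+\alpha\wedge\varphi+\big[-\star\xi+(1+f)\E+\mathcal N(\xi)\big],
\end{equation}
where $\mathcal N$ is a smooth pointwise function vanishing to second order at $\xi=0$. We first choose $\xi$ so that the bracket is closed.

Fix $p_0\in\PP$. Let $\star_0$ be its Hodge star and $\Pi$ its $L^2$ projection onto exact three-forms. For exact $\xi$, the bracket is closed precisely when
\begin{equation}\label{fix}
\xi=\Pi\star_0\big[(\star_0-\star)\xi+(1+f)\E+\mathcal N(\xi)\big].
\end{equation}
For any three-form $\varrho$ we have $\dd\Pi\varrho=0$, $\dd^*\Pi\varrho=\dd^*\varrho$ and $\|\Pi\varrho\|_{L^2}\leq\|\varrho\|_{L^2}$. Local elliptic and Sobolev estimates on balls of radius comparable to $t$ therefore give, uniformly in $t$,
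\[
\|\Pi\varrho\|_5\leq C\|\varrho\|_5,\qquad \|\varrho\|_{C^0}\leq Ct^{-7/2}\|\varrho\|_5,\qquad
\|\varrho\otimes\varrho'\|_5\leq Ct^{-7/2}\|\varrho\|_5\|\varrho'\|_5 .
\]
The operator $\star_0-\star$ has norm at most $C|p-p_0|$. So for $p$ in a neighbourhood of $p_0$ that is independent of $t$, the right-hand side of \eqref{fix} is a contraction on a ball $\|\xi\|_5\leq c_0t^{7/2}$. Its fixed point has $\|\xi\|_5=O(t^6)$. It is smooth on $M$ by elliptic regularity, and smooth in $p$ by the implicit function theorem. Differentiating \eqref{fix} repeatedly gives $\|\partial_p^j\xi\|_5=O(t^6)$ by induction. The condition that the bracket be closed does not refer to $p_0$, so by uniqueness these local solutions agree on overlaps.

By \eqref{Thexp} we now have $\dd\Theta(\tilde\varphi)=\dd f\wedge\psi+\dd\alpha\wedge\varphi$. Let $\varepsilon=\sup(|\xi|+|\E|)$, which tends to zero with $t$. Take types and $L^2$ norms with respect to $\tilde\varphi$. Since $\tilde\varphi$ is closed, $\dd\Theta(\tilde\varphi)$ has no component of type $7$. Hence
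\[
\big\|\dd f\wedge\Theta(\tilde\varphi)+\pi_7\dd\alpha\wedge\tilde\varphi\big\|\leq C\varepsilon\,(\|\dd f\|+\|\dd\alpha\|).
\]
The inner product of the two terms on the left is a multiple of $\int\dd f\wedge\dd\alpha\wedge\Theta(\tilde\varphi)$. This is at most $C\varepsilon\|\dd f\|\|\dd\alpha\|$ in absolute value, because $\int\dd f\wedge\dd\alpha\wedge\psi=0$. Also, $\int\dd\alpha\wedge\dd\alpha\wedge\tilde\varphi=0$ gives $\|\dd\alpha\|^2=3\|\pi_7\dd\alpha\|^2$. It follows that $\|\dd f\|^2+\|\dd\alpha\|^2\leq C\varepsilon(\|\dd f\|^2+\|\dd\alpha\|^2)$. For small $t$ both norms vanish, and $\tilde\varphi$ is torsion-free.

Finally, $\int\xi\wedge\Theta(\tilde\varphi)=0$, so
\[
\int_M\vol(\varphi)-V=\int_M\left[\vol(\tilde\varphi-\xi)-\vol(\tilde\varphi)+\tfrac13\xi\wedge\Theta(\tilde\varphi)\right].
\]
By \eqref{taylor} the integrand vanishes to second order in $\xi$. The $L^2$ and $C^0$ bounds on $\partial_p^j\xi$ then show that the integral and its derivatives in $p$ are $O(t^{12})$.

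\section{Some Calculations on ALE Spaces}\label{ale}

Here we prove \eqref{asym} to \eqref{pair6}. The leading term in \eqref{asym} is known \cite{Auvray,BH}. We derive it in the gauge that we need, and with control of the parameters. Put $\lambda_a=\frac12\iota_{r\partial_r}\omega^0_a$, so that $\dd\lambda_a=\omega^0_a$ and $\dd^*(\G_0\omega^0_a)=\lambda_a/(\pi^2r^4)$.

We start from the following coordinates at infinity. For $G_L=\Z_2$, with period vector $\zeta=\zeta_1-\zeta_2$, the Eguchi--Hanson triple is
\[
\omega_a=\omega^0_a+\dd\left[\left(\sqrt{1+|\zeta|^2/(\pi^2r^4)}-1\right)\zeta^a\zeta^b\lambda_b/|\zeta|^2\right].
\]
This already has the form \eqref{asym}, with $\tau^{(6)}=0$. For $G_L=\Z_N$ with $N\geq3$ we use the Gibbons--Hawking form
\begin{equation}\label{GHform}
\omega_a=\dd x^a\wedge\theta-H\star_3\dd x^a,\qquad H=\sum_i\frac1{2|x-x_i|},\qquad\dd\theta=-\star_3\dd H .
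\end{equation}
Here $\theta$ is a connection with fibre period $2\pi$, $\mu=2\pi x$ and $\zeta_i=2\pi x_i$. Let $\delta H$ and $\delta\theta$ be the differences from the flat cone, on which all $x_i=0$. We identify the two circle bundles at infinity so that $\delta\theta$ is the radial primitive of $-\star_3\dd\,\delta H$. Both of these charts are equivariant under the symmetries of the cone that preserve the centres.

For the other groups we use Kronheimer's construction \cite{Kron}. It realises $X$ as the quotient of a level set of a quadratic hyperk\"ahler moment map, with the level depending linearly on the periods. Level zero gives $\C^2/G_L$, and there the action is free away from the origin. The moment map is thus a submersion near the unit sphere of the zero set. Lifting the straight path of levels orthogonally to the fibres gives coordinates at infinity.

In each case the forms at $r=1$ are smooth in the periods $u$ near $u=0$, and the coordinates commute with rescaling. Taylor's theorem gives an expansion $\omega_a\sim\omega^0_a+\sum_j\varpi_{a,j}$, with the corresponding remainder bounds. Here $\varpi_{a,j}$ is closed, has degree $j$ in $u$, and has components homogeneous of degree $-2j$.

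\medskip
We now normalise the terms $j=1$ and $j=2$ in turn. If the lower terms vanish, $\varpi_{a,j}$ solves the linearised hyperk\"ahler equation. This says that its self-dual matrix $m$ is a multiple of the identity plus a skew matrix. For a vector field $\mathcal Y$, the self-dual part of $\mathcal L_{\mathcal Y}\omega^0_a$ has the same form. It is given by $(\operatorname{div}\mathcal Y,\dd^+\mathcal Y^\flat)$, which is the Dirac operator of $\R^4$.

On fields of degree $-1$ this operator is bijective, so for $j=1$ we can remove $m$ by a change of coordinates. What remains is closed and anti-self-dual, so its components are harmonic of degree $-2$. It is therefore $r^{-2}$ times a constant form, and being closed it vanishes.

On fields of degree $-3$ the only obstruction is the spherical mean of $m$. This mean is zero. Indeed, $\varpi_{a,2}$ has a homogeneous primitive whose wedge product with $\omega^0_b$ is scale invariant, so $\varpi_{a,2}\wedge\omega^0_b$ integrates to zero over any annulus. We may thus make $\varpi_{a,2}$ anti-self-dual. Inversion takes it to a closed self-dual form of degree zero, which must be constant. Hence $\varpi_{a,2}=c_{ab}\,\dd\dd^*(\G_0\omega^0_b)$ for a constant matrix $c$.

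The kernel of the Dirac operator in degree $-3$ is spanned by $\nabla\G_0$ and its three quaternionic rotations. These fields change precisely the trace and the skew part of $c$. So there is a unique choice for which $c$ is symmetric and $\tr c=\frac12\tr Q$. Uniqueness makes the change of coordinates equivariant and smooth in $p$. We define $\tau_a$ by radial integration from infinity.

To prove \eqref{stokes}, write $\omega_a$ as a compactly supported closed form plus the derivative of a cut-off of $\lambda_a+\tau_a$. The compactly supported forms have intersection numbers $-Q_{ab}/|G_L|$, and the rest is the boundary term $\int_{S^3}(\lambda_a+\tau_a)\wedge\dd(\lambda_b+\tau_b)$. The left-hand side of \eqref{stokes} is proportional to $\delta_{ab}$, while $\int_{S^3}\tau_a\wedge\omega^0_b\to c_{ab}$ as the radius grows. Hence $\hat c=\frac12\hat Q$, which completes the proof of \eqref{asym}.

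\medskip
For \eqref{pair4}, note that $h_{ab}\omega^0_b$ is closed and self-dual, so the $h_{ab}$ are harmonic. On the sphere, $\lambda_c\wedge\omega^0_b/(\pi^2r^4)$ equals $\delta_{cb}$ times the volume form of unit mass. The mean value property now gives \eqref{pair4}.

For \eqref{pair6}, expand $h$ in homogeneous polynomials $h^{(d)}$. Since $\dd\tau^{(6)}_a$ solves the linearised equation, the form $h^{(d)}_{ab}\tau^{(6)}_a\wedge\omega^0_b$ is closed. Its integral scales as $r^{d-2}$, so only $d=2$ contributes. Harmonic quadratics form the representation $\Lambda^2_+\otimes\Lambda^2_-$, which has no invariants under a non-cyclic $G_L$. This leaves $G_L=\Z_N$ with $N\geq3$.

In that case \eqref{GHform} has no $j=1$ term, because $\sum_ix_i=0$. Our change of coordinates is then quadratic in $u$ and does not affect $\tau^{(6)}$. So we may compute in the coordinates \eqref{GHform}, in which $\tau_a$ is pulled back from $\R^3$. We may also average $h^{(2)}$ over the circle. The invariant harmonic quadratics are spanned by $\mu_c=(\pi/N)\,y^TS_cy$, where $\tr(S_cS_d)=4\delta_{cd}$. The average is the orthogonal projection onto them, namely $h_{abc}\mu_c$ with
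\[
h_{abc}=\frac{N^2}{8\pi^2}\,\big(\mu_c(\partial)h_{ab}\big)(0).
\]
The equation $\dd(h_{abc}\mu_c\,\omega^0_b)=0$ says that $h_{abc}$ is totally symmetric and traceless. Thus $h_{abc}\mu_c=\partial_a\partial_b\Phi$ for the harmonic cubic $\Phi(x)=\frac{2\pi}6h_{abc}x^ax^bx^c$. The orientation of \eqref{GHform} is $\theta\wedge\dd x^{123}$. Integrating over the fibre, then by parts, and then using Green's identity gives
\begin{align*}
\int_{S^3}\partial_a\partial_b\Phi\;\tau_a\wedge\omega^0_b
&=-2\pi N\int_{S^2}\partial_a\Phi\,\dd\tau_a\\
&=-2\pi N\int_{S^2}\big(\Phi\star_3\dd\,\delta H-\delta H\star_3\dd\Phi\big)
=4\pi^2N\sum_i\Phi(x_i).
\end{align*}
This equals $\frac N6\sum_ih_{abc}\zeta_i^a\zeta_i^b\zeta_i^c$. By the scaling argument above only $\tau^{(6)}$ contributes to it, so \eqref{pair6} follows.

\section{Pairs of Associative Planes}\label{alg}

We compute the quadratic form $\mathcal B$ in \eqref{hB}. Let $n\in W$ be a unit vector. Then $J_n$ is an orthogonal complex structure on $n^\perp$, and $\iota_n\sigma_L(B)=B_{ab}\,e^a\wedge(J_ne_b)^\flat$. Taking the inner product of two such forms gives
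\begin{equation}\label{Bn}
\mathcal B(n)=\tr(BY')+\tr(BJ_nY'J_n^T).
\end{equation}
Since $n^\perp=A'\oplus J_nA'$ and $\tr B=0$, the trace part of $Y'$ drops out. This gives \eqref{D2}. If $A=A'$ the second term vanishes, which gives \eqref{D1}.

In case (iii) write $A=\R\ell\oplus P$ and $A'=\R\ell\oplus P'$, where $P=\C k$ and $P'=\C k'$ are complex lines for $I$. The map $J_n$ sends $\ell$ into $W$, where $B$ vanishes. On $P+P'$ it is antilinear and sends $P'$ to its orthogonal complement $P''$. Hence only the restrictions of $B$ and $\hat Y'$ to $P$ and $P'$ enter the second term of \eqref{Bn}. These are
\[
-\tfrac12B(\ell,\ell)\,\mathbf 1_P+B_0\qquad\text{and}\qquad-\tfrac12\hat Y'(\ell,\ell)\,\mathbf 1_{P'}+Y_0',
\]
where $B_0$ and $Y'_0$ anticommute with $I$. The mixed traces therefore vanish. The scalar parts contribute $\frac14B(\ell,\ell)\hat Y'(\ell,\ell)\tr(\mathbf 1_P\mathbf 1_{P''})$, and $\tr(\mathbf 1_P\mathbf 1_{P''})=2|s|^2$.

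As a quadratic form in $xk$, with $x\in\C$, we have $B_0=\frac12\re(q(B)x^2)$. The projection of $J_n^T(xk)$ to $P'$ is $-\bar s\bar x\,k'$. So on $P$ we have $J_nY_0'J_n^T=\frac12\re(\overline{q'(Y')}\,s^2x^2)$. The trace of the product of these two forms is $\frac12\re(\bar s^2q(B)q'(Y'))$. Replacing $n$ by $wn$ replaces $s$ by $ws$ for $|w|=1$, and so by homogeneity
\begin{equation}\label{Bw}
\mathcal B(wn)=|w|^2\left[\tr(B\hat Y')+\tfrac12|s|^2B(\ell,\ell)\hat Y'(\ell,\ell)\right]+\tfrac12\re\left[\bar s^2q(B)\,q'(Y')\,\bar w^2\right].
\end{equation}
In $\mathcal B(\partial)$, the factor $|w|^2$ becomes $\nabla^2$ and $\bar w^2$ becomes $4\partial_w^2$. This gives \eqref{D3}.

\end{document}
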